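# Multidimensional instability of periodic plane waves of nonlinear Schrödinger equations at arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audiard and Rodrigues asked whether every periodic plane wave of a semilinear or quasilinear Schrödinger equation is unstable in dimension $d\ge2$. We prove that it is for all focusing semilinear nonlinearities and for a defocusing class containing all powers and the usual saturable models. In their quasilinear class, all waves are unstable when the potential is generic, but there is an explicit equation with stable waves in every dimension. For analytic semilinear equations, almost every wave is unstable, and spectral instability implies nonlinear transverse break-up under compactly supported perturbations.

## 1. Introduction

Let $d\ge2$ and $(x,y)\in\mathbb R\times\mathbb R^{d-1}$. Following [1], consider
$$iu_t=-\operatorname{div}\big(\kappa(|u|^2)\nabla u\big)+\kappa'(|u|^2)|\nabla u|^2u+2W'(|u|^2)u,\tag{Q}$$
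with $\kappa>0$ smooth, and its semilinear case
$$iu_t+\Delta u=f(|u|^2)u,\qquad f\in C^1(0,\infty).\tag{S}$$
A *wave* is a solution $e^{-i\omega t}\phi(x-ct)$ for which $\rho=|\phi|^2$ is periodic and nonconstant. It is *unstable* if the linearized operator on $L^2(\mathbb R^d)$ has spectrum in $\operatorname{Re}\lambda>0$, and *stable* otherwise.

For (Q) we consider zero-free profiles, as in [1]. For (S) we also allow zeros, provided $u\mapsto f(|u|^2)u$ is $C^1$ on $\mathbb C$, and we take $c=0$ by Galilean invariance.

### Previous results

Audiard and Rodrigues [1] obtained instability in the small-amplitude and large-period limits, under nondegeneracy conditions. Courant [2] treated long two-pulse waves.

Away from these limits, instability was known for constant-phase waves of power-law equations [3, 4, 5]. For nontrivial phase there are long-wave criteria, evaluated numerically for cubic and quintic equations [6], and numerical and Whitham-type studies of the cubic equation [7, 8]. The cubic case is special. Its instability can be deduced from the index count of [9] and the criterion of [10] (defocusing), or from integrability [11] (focusing).

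The authors of [1] leave open whether all waves are unstable, "even for semilinear versions", and note that other equations have bands of stable waves between the two limits. They also ask whether their modulation system is ever weakly hyperbolic.

### New results

Call a function *unimodal* if it is nondecreasing and then nonincreasing. Either part may be absent.

**Theorem A (all waves).** *A wave of (S) is unstable if one of the following holds on the range of $\rho$, with $0$ removed.*

* **(F)** *$f'\le0$ and $f'\not\equiv0$.*
* **(D)** *$\rho^3f'(\rho)$ is nonconstant and unimodal, and $1/(\rho^2f'(\rho))$ is convex on the interval where $f'>0$.*

The convexity holds whenever $\rho^2f'$ is log-concave. Hence every wave is unstable for
$$f=\pm\rho^p\ (p>0),\qquad\pm\log\rho,\qquad\pm\frac{\rho}{1+\rho},\qquad\pm(1-e^{-\rho}),$$
and for $f=a\rho+b\rho^2\not\equiv0$ except possibly when $a<0<b$.

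**Theorem B (generic equations).** *Fix $\kappa$ such that $\rho\kappa(\rho)$ is constant on no interval, for instance $\kappa=1$. For $W$ in a dense $G_\delta$ subset of $C^\infty(0,\infty)$, every zero-free wave of (Q) is unstable.*

The waves of (S) with $j:=\operatorname{Im}(\bar\phi\phi')\ne0$ are parametrized, up to symmetries, by an open set of triples $(\rho_1,\rho_2,j)$, where $[\rho_1,\rho_2]$ is the range of $\rho$.

**Theorem C (no stability bands).** *If $f$ is real-analytic and nonconstant on $(0,\infty)$, the stable waves of (S) form a Lebesgue-null subset of this parameter set.*

**Theorem D (a counterexample).** *Let $\kappa(\rho)=\rho$ and $W(\rho)=-\rho^2/8$. For $A>B>0$, the stationary wave*
$$\phi(x)=e^{ix/2}\big(A+Be^{-2ix}\big)^{1/2}$$
*of (Q) is stable in every dimension. Its linearized flow preserves the $L^2$ norm.*

**Theorem E (nonlinear break-up).** *Consider an unstable wave of (S), with $f$ real-analytic near the range of $\rho$. There are $\varepsilon_0>0$ and two points $(x_0,y_\pm)$ with the following property. For all $k\in\mathbb N$ and $\delta>0$ there is $v_0\in C_c^\infty(\mathbb R^d)$ with $\|v_0\|_{H^k}<\delta$ such that the solution with data $\phi+v_0$ exists up to a time $T$ at which*
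$$|u(T,x_0,y_+)|^2-|u(T,x_0,y_-)|^2\ge\varepsilon_0 .$$

Since the two points are fixed, this departure cannot be absorbed by translations, phase rotations or slow modulations. That distinction is emphasized in [1, §4.3].

We do not classify all exceptional semilinear equations. Some hypothesis is needed, because a wave is stable if $f$ is constant on its range. For $f=-\rho+\rho^2$, our results leave a null set of waves undecided.

## 2. Two necessary conditions for stability

Identify $\mathbb C$ with $\mathbb R^2$ and let $J$ be multiplication by $-i$. The profile is a critical point of
$$\mathcal S[u]=\int\Big(\tfrac12\kappa(|u|^2)|u'|^2+W(|u|^2)-\tfrac\omega2|u|^2-\tfrac c2\operatorname{Im}(\bar uu')\Big)dx .$$
If $H$ is its Hessian, the linearized equation is $v_t=J(H-\kappa(\rho)\Delta_y)v$. For (S),
$$\langle Hv,v\rangle=\int\Big(|v'|^2+(f(\rho)-\omega)|v|^2+2f'(\rho)(\operatorname{Re}\bar\phi v)^2\Big)dx.\tag{1}$$

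Let $X$ be the minimal period of $\rho$. Place a maximum of $\rho$ at $0$, with $\phi(0)>0$. The profile equation gives
$$\phi(-x)=\overline{\phi(x)},\qquad\phi(x+X)=e^{i\Phi}\phi(x),\qquad\rho'<0\ \text{ on }(0,X/2).$$
Let $H_\xi$ be $H$ acting on $\mathbb C^2$-valued functions with $v(x+X)=e^{i\xi}R_\Phi v(x)$, where $R_\Phi$ is the rotation by $\Phi$. By Bloch theory [1, §3.1], the wave is unstable exactly when some $J(H_\xi+s\kappa)$ with $s\ge0$ has an eigenvalue of positive real part. Here $s$ is the squared transverse frequency.

For $\xi\in\{0,\pi\}$ the problem is real. The reflection $\mathcal Rv(x)=\overline{v(-x)}$ commutes with $H_\xi$ and anticommutes with $J$. Let $\mu_\xi^e$ and $\mu_\xi^o$ be the minima of $\langle H_\xi v,v\rangle/\int\kappa|v|^2$ on the even sector $\mathcal Rv=v$ and the odd sector $\mathcal Rv=-v$.

The first lemma is a reversible variant of the criterion of Rousset and Tzvetkov [10].

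**Lemma 1.** *Let $\xi\in\{0,\pi\}$. If $\mu_\xi^e\neq\mu_\xi^o$ and the smaller is negative, the wave is unstable.*

*Proof.* Choose $s>0$ so that $A=H_\xi+s\kappa$ has a negative direction on one sector $E$ and is positive definite on the other, $JE$. On $E$ put $A_1=A$ and $A_2=J^{-1}AJ>0$.

The lowest eigenvalue of $A_1+\lambda^2A_2^{-1}$ is negative at $\lambda=0$. It is positive for some large $\lambda$: otherwise compactness of $H^1\subset L^2$ would give a unit vector with $\langle A_2^{-1}v,v\rangle=0$. So there is a null vector $v$ for some $\lambda>0$. Then $v-\lambda JA_2^{-1}v$ is an eigenvector of $JA$ with eigenvalue $\lambda$. ∎

For a zero-free profile write $\phi=re^{i\theta}$, $K(r)=\kappa(r^2)$ and $b(r)=r^2K(r)$. The quantity $j=b\theta'-cr^2/2$ is constant. Put
$$\nu(r)=\frac{j+cr^2/2}{b(r)},\qquad U(r)=W(r^2)-\tfrac\omega2r^2-\tfrac12b\nu^2 .$$
The density of $\mathcal S$ equals $\frac12Kr'^2+U(r)+\frac12b(\theta'-\nu(r))^2+j\theta'$. Hence $\frac12Kr'^2-U(r)$ is constant, and for $v=(a+ir\vartheta)e^{i\theta}$,
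$$\langle Hv,v\rangle=\langle Ma,a\rangle+\int b\,(\vartheta'-\nu'(r)a)^2dx .\tag{2}$$
Here $M$ is a Sturm–Liouville operator with principal part $-\partial K\partial$, and $Mr'=0$.

**Lemma 2.** *We have $\mu_0^o=0$. For a zero-free wave, $\mu^e_\pi$ and $\mu^o_\pi$ are negative, and each is simple in its sector.*

*Proof.* Work on $[0,X/2]$, where $r'$ is the Dirichlet ground state of $M$. In the odd sector at $\xi=0$, $a$ vanishes at both ends. So (2) is nonnegative there, and it vanishes for $v=i\phi$.

In either sector at $\xi=\pi$, $a$ is required to vanish at one end and $\vartheta$ at the other. With one Dirichlet condition released, $M$ has exactly one negative eigenvalue. For each $a$ we can choose $\vartheta$ to cancel the square in (2). So each sector has exactly one negative eigenvalue.

If a wave of (S) has a zero, then $j=0$, $\phi$ is real, $\phi(X/2)=0$ and $\Phi=\pi$. The form (1) decouples into real and imaginary parts. In the odd sector at $\xi=0$, these have the null vectors $\phi'$ and $i\phi$. Neither vanishes on $(0,X/2)$, so both are ground states. ∎

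**Corollary 3.** *A stable wave satisfies $H_0\ge0$. A stable zero-free wave also satisfies $\mu^e_\pi=\mu^o_\pi$.*

## 3. Proof of Theorem A

We find a negative direction of $H_0$. Under (F), formula (1) and the profile equation give $\langle H_0\phi,\phi\rangle=2\int\rho^2f'(\rho)\,dx<0$. From now on assume (D).

### 3.1. A scalar reduction

Suppose that $\phi$ is zero-free. We use Binet-type variables from the central force problem:
$$z=1/\rho,\qquad d\tau=dx/\rho,\qquad m(z)=2\rho^3f'(\rho),\qquad\Lambda=4j^2 .$$
Let $F'=f$. From $|\phi'|^2=F(\rho)-\omega\rho+E_0$ and $\rho'^2=4(\rho|\phi'|^2-j^2)$ we get
$$\dot z^2=P(z):=4zF(1/z)-4\omega+4E_0z-\Lambda z^2,\qquad\tfrac12P''=m-\Lambda .\tag{3}$$
The map $g(\rho)\mapsto zg(1/z)$ preserves convexity. So (D) implies that
$$m\text{ is nonconstant and unimodal, and }1/m\text{ is convex on }\{m>0\}.\tag{4}$$

Substituting $v=\phi\,(p+iq)$ in (1) and integrating by parts gives, for $\xi\in\{0,\pi\}$,
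$$\langle H_\xi v,v\rangle=\int\big(\dot p^2+\dot q^2+4jp\dot q+mp^2\big)d\tau .\tag{5}$$
Take $p=B(z(\tau))$ and $\dot q=-2j(p-\bar p)$, where $\bar p$ is the $\tau$-average of $p$. Then $\langle H_0v,v\rangle=2Q_P(B)$, where
$$Q_P(B)=\int_{z_1}^{z_2}\Big(PB'^2+\tfrac12P''B^2\Big)\frac{dz}{\sqrt P}+\frac\Lambda{T_P}\Big(\int_{z_1}^{z_2}\frac{B\,dz}{\sqrt P}\Big)^2,\qquad T_P=\int_{z_1}^{z_2}\frac{dz}{\sqrt P},$$
and $[z_1,z_2]$ is the range of $z$.

Call $P\in C^2[z_1,z_2]$ *admissible* if it is positive inside the interval and has simple zeros at both ends. Keep $\Lambda\ge0$ fixed.

**Lemma 4 (comparison).** *Let $P\le\tilde P$ be admissible and let $z_0\in[z_1,z_2]$. Suppose that $P'=\tilde P'$ at each endpoint different from $z_0$. Then $B=(z-z_0)\sqrt{P/\tilde P}$ is $C^1$, and*
$$Q_P(B)\le Q_{\tilde P}(z-z_0).$$
*The inequality is strict if $\tilde P$ is quadratic and $P\neq\tilde P$.*

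*Proof.* The quotient $P/\tilde P$ is positive and $C^1$ on $[z_1,z_2]$. Put $w=(z-z_0)/\sqrt{\tilde P}$, so that $B=\sqrt P\,w$. Then
$$\frac{PB'^2+\frac12P''B^2}{\sqrt P}=P^{3/2}w'^2+\big(\tfrac12P'\sqrt P\,w^2\big)' .$$
Subtract the same identity for $\tilde P$. By the endpoint hypothesis, the difference of the boundary terms is $O(|z-z_i|^{1/2})$. Therefore
$$Q_P(B)-Q_{\tilde P}(z-z_0)=\int\big(P^{3/2}-\tilde P^{3/2}\big)w'^2dz+\Lambda\Big(\frac1{T_P}-\frac1{T_{\tilde P}}\Big)\Big(\int w\,dz\Big)^2\le0 .$$
If $\tilde P$ is quadratic, then $w'>0$, which gives strictness. ∎

Let $\tilde m=\Lambda+\frac12\tilde P''$ and $h'=\tilde m$. Let $\mathbb E$ denote expectation for the probability measure $dz/(T_{\tilde P}\sqrt{\tilde P})$. Integration by parts gives $\mathbb E\tilde P=-\operatorname{Cov}(\frac12\tilde P',z)$. Hence
$$Q_{\tilde P}(z-z_0)/T_{\tilde P}=\mathbb E\big[\tilde m\,(z-z_0)^2\big]-\operatorname{Cov}(h,z).\tag{6}$$
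For constant $\tilde m$, the right side equals $\tilde m\,(\mathbb Ez-z_0)^2$.

### 3.2. The extremal nonlinearities

**Lemma 5.** *If $\tilde P$ is admissible and $1/\tilde m$ is positive, affine and nonconstant, then (6) is negative for some $z_0\in(z_1,z_2)$.*

*Proof.* Let $Y$ be the positive multiple of $1/\tilde m$ whose range has the form $[Y_1,Y_2]=[(1-k)^2,(1+k)^2]$ with $0<k<1$. Choose $z_0$ where $Y=1/\mathbb E[1/Y]$. Then (6) is a positive multiple of
$$\mathbb EY-\frac1{\mathbb E[1/Y]}-\operatorname{Cov}(\log Y,Y).\tag{7}$$

*The law of $Y$.* Write $\tilde P=(z-z_1)(z_2-z)R$ and $Y=1+k^2-2k\cos\varphi$ with $\varphi\in[0,\pi]$. The density of $\varphi$ is proportional to $R^{-1/2}$. The second divided difference of $Y\log Y$ gives
$$R(Y)=\Lambda-C\int_0^\infty\frac{u\,du}{(u+Y_1)(u+Y_2)(u+Y)},\qquad C>0 .$$
Thus $R$ maps the upper half-plane into itself, and it is positive and increasing on $[Y_*,\infty)$ for some $Y_*\in(0,Y_1)$.

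It follows that $R^{-1/2}$ is holomorphic off $(-\infty,Y_*]$, positive on $(Y_*,\infty)$, and maps the upper half-plane into the lower one. Such a function has a Stieltjes representation [12]:
$$R(Y)^{-1/2}=c_0+\int_{(-\infty,Y_*]}\frac{d\varsigma(u)}{Y-u},\qquad c_0\ge0,\quad\varsigma\ge0 .$$
Each $1/(Y-u)$ is a multiple of a Poisson kernel $(1-\beta^2)/(1+\beta^2-2\beta\cos\varphi)$ with $0<\beta<1$. So there is a random variable $\beta\in[0,1)$ with $\mathbb E\cos n\varphi=\mathbb E\beta^n$ for all $n\ge0$. Put $t=k\beta$ and $\bar t=\mathbb Et$. Since $R$ is nonconstant, $0<\bar t<k$.

*The estimate.* The series $(1-k^2)/Y=1+2\sum k^n\cos n\varphi$ and $\log Y=-2\sum k^n\cos (n\varphi)/n$ give
$$\mathbb EY=1+k^2-2\bar t,\qquad\mathbb E\frac1Y=\frac1{1-k^2}\,\mathbb E\frac{1+t}{1-t},$$
$$\operatorname{Cov}(\log Y,Y)=2\,\mathbb E\Big[\big((t-\bar t)^2+k^2-\bar t^2\big)\frac{-\log(1-t)}t\Big].$$
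Since $-\log(1-t)\ge t+t^2/2$,
$$\operatorname{Cov}(\log Y,Y)\ge\mathbb E\big[(2+t)(t-\bar t)^2\big]+(2+\bar t)(k^2-\bar t^2).$$
Next,
$$\mathbb E\frac{1+t}{1-t}=\frac{1+\bar t}{1-\bar t}+\frac2{(1-\bar t)^2}\,\mathbb E\frac{(t-\bar t)^2}{1-t}.$$
The tangent-line bound for $u\mapsto1/u$ at $(1+\bar t)/(1-\bar t)$, together with $1-k^2\le1-t^2$, yields
$$\mathbb EY-\frac1{\mathbb E[1/Y]}\le\frac{2(k^2-\bar t^2)}{1+\bar t}+2\,\mathbb E\big[(1+t)(t-\bar t)^2\big].$$
Finally, $\mathbb E[t(t-\bar t)^2]\le k\operatorname{Var}t\le k\bar t(k-\bar t)\le\bar t(k^2-\bar t^2)$. Combining these bounds, (7) is at most $-2\bar t(k^2-\bar t^2)/(1+\bar t)<0$. ∎

### 3.3. Zero-free waves

Let $m_1$ and $m_2$ be the averages of $m$ over $[z_1,z_2]$ with weights $z_2-z$ and $z-z_1$ respectively. We choose $\tilde m$ as follows.

1. If $m_1,m_2>0$, take $\tilde m=1/\ell$ with $\ell$ positive and affine, so that $\tilde m$ has the same two averages. This is possible because the ratio of the two averages of $1/\ell$ takes all positive values as $\ell(z_2)/\ell(z_1)$ varies.
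2. Otherwise, take $\tilde m\equiv\min(m_1,m_2)\le0$.

Define $\tilde P$ by $\frac12\tilde P''=\tilde m-\Lambda$ and $\tilde P(z_1)=\tilde P(z_2)=0$, and put $D=\tilde P-P$. Integration by parts shows that $D'(z_1)\ge0\ge D'(z_2)$. Both are equalities in case 1, and at least one is an equality in case 2.

By (4), the set $\{m>\tilde m\}$ is an interval. The function $D$ is concave on that interval and convex on either side. The endpoint conditions give $D\ge0$ on the convex parts, and hence also on the concave part. So $P\le\tilde P$, and $\tilde P$ is admissible.

If $\tilde m$ is nonconstant, Lemmas 4 and 5 give $Q_P(B)<0$. If $\tilde m$ is constant, then $P\ne\tilde P$. Take $z_0=\mathbb Ez$ in case 1. In case 2, take for $z_0$ the endpoint opposite to one where $D'=0$. Then (6) is nonpositive, and the strict part of Lemma 4 gives $Q_P(B)<0$.

### 3.4. Waves with zeros

Now $\phi$ is real and $\phi'^2=S(\rho)$ on $[0,\rho_2]$, where $S''=f'$ and $S(\rho_2)=0$. The function $\rho^3f'$ is unimodal and tends to $0$ at $0$. So $S$ is convex and then concave, and it is not affine. With $\alpha=\max(-S'(\rho_2),\,S(0)/\rho_2)$, it follows that
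$$P(\phi):=S(\phi^2)\le\tilde P(\phi):=\alpha(\rho_2-\phi^2),\qquad P\neq\tilde P .$$

Suppose that $\alpha=-S'(\rho_2)$. Apply Lemma 4 and (6) on $[-\sqrt{\rho_2},\sqrt{\rho_2}]$ with $\Lambda=z_0=0$. This gives an odd $B$ with $Q_P(B)<0$. By (1), $v=B(\phi(x))$ satisfies $\langle H_0v,v\rangle=Q_P(B)$.

Otherwise $P(0)=\tilde P(0)$. Take $v=i\operatorname{sgn}(\phi')B(\phi)$ with $B=\sqrt{\rho_2-\phi^2}$, and put $V=\sqrt P$. Then
$$\langle H_0v,v\rangle=2\int_0^{\sqrt{\rho_2}}\Big(VB'^2+\frac{V'B^2}\phi\Big)d\phi .$$
This integral vanishes when $V$ is replaced by $\tilde V=\sqrt\alpha\,B$. Subtract and integrate by parts, using $V-\tilde V=O(\phi^2)$ at $0$. We obtain
$$\langle H_0v,v\rangle=2\int_0^{\sqrt{\rho_2}}(V-\tilde V)\Big(B'-\frac B\phi\Big)^2d\phi<0 .$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

We show that stability forces a double eigenvalue at infinitely many Floquet exponents. We then show that these conditions are independent when $W$ is rough.

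Throughout this section we complexify, and we put
$$\mathcal H(\xi,\sigma,s)=H_\xi+i\sigma J+s\kappa .$$
This operator is self-adjoint for real $\sigma$ and $s$. Its null vectors are eigenvectors of $J(H_\xi+s\kappa)$ with eigenvalue $i\sigma$. Call $(\xi,\sigma,s)\in(0,\pi)\times\mathbb R\times(0,\infty)$ a *crossing* if $\dim\ker\mathcal H\ge2$.

**Lemma 6.** *A stable zero-free wave has infinitely many crossings with $\xi\in\pi\mathbb Q$ and pairwise distinct $s$. Moreover, $\nu$ is nonconstant on the range of $r$.*

*Proof.* Let $\mu(\xi,\sigma)$ be the lowest eigenvalue of $H_\xi+i\sigma J$ relative to the weight $\kappa$. It is continuous, concave in $\sigma$, and tends to $-\infty$ as $|\sigma|\to\infty$, uniformly in $\xi$. So $s(\xi)=-\max_\sigma\mu(\xi,\sigma)$ is continuous.

For $\xi\in\{0,\pi\}$, complex conjugation shows that $\mu$ is even in $\sigma$. Lemma 2 and Corollary 3 therefore give $s(0)=0<s(\pi)$. Hence $s$ takes infinitely many positive values on $\pi\mathbb Q\cap(0,\pi)$.

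Suppose that $s(\xi)>0$ and that $\mu$ is simple at a maximizer $\sigma_0$. Then $\mu$ continues holomorphically in $\sigma$ as an eigenvalue [13], and $\mu'(\sigma_0)=0$. Near a critical point with real critical value, a holomorphic function takes real values at nonreal points. By reflection there is such a point with $\operatorname{Im}\sigma<0$ and $\mu(\sigma)<0$. Then $i\sigma$ is an unstable eigenvalue for $s=-\mu(\sigma)$, a contradiction. So $(\xi,\sigma_0,s(\xi))$ is a crossing.

If $\nu$ were constant, the Neumann ground state of $M$ with $\vartheta=0$ would make (2) negative, contradicting $H_0\ge0$. ∎

### 4.1. Independence of the crossing conditions

On $(-X/2,0)$ write $r'=V(r)>0$ and $a=r'w$, and use $r$ as the variable. By (2) and $Mr'=0$, the density of $\langle\mathcal Hv,v\rangle$ with respect to $dr$ is, up to an exact derivative,
$$KV^3|w_r|^2+bV|\vartheta_r-\nu'w|^2+sKV|w|^2+\frac{sb}V|\vartheta|^2-2\sigma r\operatorname{Im}(\bar w\vartheta).\tag{8}$$
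Put $\Pi=KV^3w_r$, $\chi=bV(\vartheta_r-\nu'w)$ and $\ell_0=i\sigma r\vartheta-\nu'\chi$. Null vectors solve
$$w_r=\frac\Pi{KV^3},\qquad\Pi_r=sKVw+\ell_0,\qquad\vartheta_r=\nu'w+\frac\chi{bV},\qquad\chi_r=\frac{sb}V\vartheta-i\sigma rw .\tag{9}$$
The derivative of (8) with respect to $V$ is
$$\mathcal D(v)=\frac{3|\Pi|^2}{KV^4}+\frac{|\chi|^2/b-sb|\vartheta|^2}{V^2}+sK|w|^2 .$$
Fix $n\ge4$. Call $W\in C^n$ *rough* if it is $C^{n+1}$ on no interval. In that case $V$ is also rough on the interior of the range of $r$.

**Lemma 7.** *Let $W$ be rough and $\nu$ nonconstant on the range of $r$. Take finitely many crossings with distinct $s$, and two independent null vectors for each. Denote the whole family by $(v_\alpha)$. If $\sum c_\alpha\mathcal D(v_\alpha)\equiv0$ with real $c_\alpha$, then every $c_\alpha$ is zero.*

*Proof.* Work on an interval where $\nu'\neq0$ and $b'\neq0$. One exists by the hypothesis on $\kappa$.

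*Step 1: separating powers of $V$.* If a finite sum $\sum A_kV^k$ with real $A_k\in C^{n+1}$ vanishes identically, then every $A_k$ vanishes. Indeed, clear denominators to get a polynomial in $V$. Its $V$-derivative must also vanish along $V(r)$, since otherwise the implicit function theorem would make $V$ locally $C^{n+1}$. Now use induction on the degree.

Solutions of (9) are $C^{n+1}$, and along them
$$\frac d{dr}=D_0+\frac1{KV^3}D_1+\frac1VD_2+KVD_3 .$$
The derivations $D_k$ commute with conjugation and send unlisted variables to zero:

* $D_0$ differentiates coefficients in $r$ and sends $\Pi\mapsto\ell_0$, $\vartheta\mapsto\nu'w$, $\chi\mapsto-i\sigma rw$.
* $D_1$ sends $w\mapsto\Pi$.
* $D_2$ sends $\vartheta\mapsto\chi/b$ and $\chi\mapsto sb\vartheta$.
* $D_3$ sends $\Pi\mapsto sw$.

For a quadratic expression $G$ with smooth coefficients, write $[G]=\sum c_\alpha G(v_\alpha)$, using for each $v_\alpha$ its own $(\sigma,s)$. We have shown that $[G]\equiv0$ implies $[D_kG]\equiv0$ for every $k$.

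*Step 2: separating the crossings.* The hypothesis and Step 1 give $[|\Pi|^2]=0$. Since $D_1D_3|\Pi|^2=2s|\Pi|^2$, we get $[s^k|\Pi|^2]=0$ for all $k\ge0$. By Vandermonde's determinant, $[|\Pi|^2]=0$ holds for each crossing separately. From now on consider one crossing, with $\alpha\in\{1,2\}$. Applying $D_3$ gives $[\operatorname{Re}\bar w\Pi]=[|w|^2]=0$.

*Step 3: mixed terms.* Let $\mathcal K$ be the set of forms $\ell=A(r)\vartheta+B(r)\chi$, with smooth complex coefficients, such that $[\operatorname{Re}\bar w\ell]=0$. By $D_1$ and $D_3$, this is equivalent to $[\operatorname{Re}\bar\Pi\ell]=0$. Applying $D_0$ to $|\Pi|^2$ shows that $\ell_0\in\mathcal K$.

The set $\mathcal K$ is a module over the real smooth functions and is stable under $D_2$. It is also stable under differentiation $\partial_r$ of the coefficients, by $D_0$ and $[|w|^2]=0$. Now
$$D_2\ell=\frac{A\chi}b+sbB\vartheta,\qquad(\partial_rD_2-D_2\partial_r)\ell=\frac{b'}b\Big(-\frac{A\chi}b+sbB\vartheta\Big).$$
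So $\ell\in\mathcal K$ implies $A\chi,B\vartheta\in\mathcal K$, and then $A\vartheta,B\chi\in\mathcal K$. Starting from $\ell_0$, we get $\vartheta,\chi,i\sigma\vartheta,i\sigma\chi\in\mathcal K$.

Let $Y_\alpha=(w,\Pi,\vartheta,\chi)^T$ be the Cauchy data of $v_\alpha$. The vectors $Y_1,Y_2$ are independent at every point.

*Step 4: the case $\sigma=0$.* Applying $D_0$ to $\operatorname{Re}\bar\Pi\chi$ gives $[|\chi|^2]=0$. Applying $D_2$ then gives $[\operatorname{Re}\bar\chi\vartheta]=[|\vartheta|^2]=0$. Altogether,
$$\sum c_\alpha\big(Y_\alpha Y_\alpha^*+\bar Y_\alpha\bar Y_\alpha^*\big)=0.$$
The equation is real and $e^{i\xi}\ne e^{-i\xi}$, so $Y_1,Y_2,\bar Y_1,\bar Y_2$ are independent. Hence $c_1=c_2=0$.

*Step 5: the case $\sigma\neq0$.* With $\gamma=[\bar w\Pi]$, Steps 2 and 3 give
$$\sum c_\alpha\bar w_\alpha Y_\alpha=(0,\gamma,0,0)^T,\qquad\sum c_\alpha\bar\Pi_\alpha Y_\alpha=(\bar\gamma,0,0,0)^T .$$
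If $\gamma\ne0$ on an interval, these two vectors span the same plane as $Y_1,Y_2$. Then $\vartheta_\alpha=\chi_\alpha=0$ there, and (9) forces $Y_\alpha=0$, which is impossible. So $\gamma\equiv0$, and $c_\alpha w_\alpha=c_\alpha\Pi_\alpha=0$.

If $c_\alpha\neq0$, then (9) gives $\ell_0=0$ along $v_\alpha$. Differentiating and separating powers of $V$ gives $D_2\ell_0=0$ along $v_\alpha$. The determinant of these two forms in $(\vartheta,\chi)$ is $-\sigma^2r^2/b-sb\nu'^2\ne0$. Thus $v_\alpha=0$, a contradiction. ∎

### 4.2. Transversality

Let $I\subset(0,\infty)$ be a compact interval and $\mathcal B=C^n(I)$. Consider waves for which the range $[r_1^2,r_2^2]$ of $\rho$ lies in the interior of $I$. Such a wave is determined by $W$ and $\mathbf p=(r_1,r_2,c,j)$, since $V(r_1)=V(r_2)=0$ fixes $\omega$ and the energy level. These pairs $(W,\mathbf p)$ form an open set. After rescaling the period to $1$, the form of $\mathcal H$ depends on them in a $C^1$ way.

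Fix five exponents $\xi_k\in\pi\mathbb Q\cap(0,\pi)$ and five integers $d_k\ge2$. Let $\mathcal Z\subset\mathcal B\times\mathbb R^{14}$ consist of the points $(W,\mathbf p,(\sigma_k,s_k)_{k\le5})$ such that

* $W$ is rough and $\nu$ is nonconstant on $[r_1,r_2]$;
* the $s_k$ are positive and distinct;
* $\dim\ker\mathcal H(\xi_k,\sigma_k,s_k)=d_k$ for each $k$.

We claim that the projection of $\mathcal Z$ to $\mathcal B$ is meagre.

Near a point of $\mathcal Z$, Lyapunov–Schmidt reduction gives a Hermitian form $\Xi_k$ on each of the five kernels at that point. It depends in a $C^1$ way on the parameters and vanishes on $\mathcal Z$. Its differential is the variation of $\langle\mathcal Hv,v\rangle$ restricted to the kernel.

The antilinear involution $(a,\vartheta)(x)\mapsto(\bar a(-x),-\bar\vartheta(-x))$ preserves the Floquet condition and the form of $\mathcal H$. So each kernel contains a real plane $E_k$ of fixed vectors, and any basis of $E_k$ is independent over $\mathbb C$. The restrictions $\Xi_k|_{E_k}$ are real quadratic forms. Together they define a $C^1$ map $\Xi$ into $\mathbb R^{15}$.

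We show that $\partial_W\Xi$ is onto. Take $\delta W$ supported in $(r_1^2,r_2^2)$, so that $\delta V=\delta W(r^2)/(KV)$. For a null vector $v$, the first variation of the form does not depend on how $v$ is transported to nearby waves. We keep $w$ and $\vartheta$ fixed as functions of $r$ on each half-period. For $v\in E_k$ the two half-periods contribute equally, so
$$\delta\Xi_k(v)=2\int\mathcal D(v)\,\delta V\,dr .$$
By diagonalization, any linear functional on quadratic forms on $E_k$ has the form $q\mapsto c_1q(v_1)+c_2q(v_2)$ for some basis $v_1,v_2$. Lemma 7 therefore shows that no nonzero functional annihilates the range of $\partial_W\Xi$.

By the implicit function theorem, we can split $\mathcal B=\mathcal B_0\oplus\mathbb R^{15}$ so that $\mathcal Z$ lies locally in a $C^1$ graph
$$\{(W_0+\psi(W_0,t),\,t):\ W_0\in\mathcal B_0,\ t\in\mathbb R^{14}\}.$$
Restrict $W_0$ and $t$ to small closed balls. The projection of this graph to $\mathcal B$ is closed, and it meets each slice $W_0+\mathbb R^{15}$ in a null set. So it is nowhere dense. Countably many such neighbourhoods cover $\mathcal Z$, which proves the claim.

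Rough functions are residual in $\mathcal B$, and there are countably many choices of $(\xi_k,d_k)$. By Lemma 6, the $W\in\mathcal B$ that admit a stable wave form a meagre set.

To pass to $C^\infty$, let $\mathcal U_N$ be the set of $W$ for which all waves with
$$\tfrac1N\le r_1\le r_2-\tfrac1N,\qquad r_2,|c|,|j|\le N,\qquad V^2\ge\tfrac1N(r-r_1)(r_2-r)$$
are unstable. These constraints are closed, the parameters lie in a compact set, and an unstable eigenvalue persists under perturbation. So $\mathcal U_N$ is open in $C^n(I)$ for every large $I$ and every $n\ge4$. We have just shown that it is dense in these spaces. Its smooth elements are therefore open and dense in $C^\infty(0,\infty)$. Intersecting over $N$ proves Theorem B. ∎

## 5. Proof of Theorem C

Fix the range $[z_1,z_2]$ of $z=1/\rho$. By reflection we may take $j>0$. By (3),
$$P=(z-z_1)(z_2-z)(\Lambda-g(z)),$$
where $g$ does not depend on $\Lambda=4j^2$. The waves with this range correspond to $\Lambda>\Lambda_0:=\max(0,\max g)$. We follow them to $\Lambda=\infty$.

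Put $\epsilon=1/\Lambda$, $\alpha=\sqrt{1-\epsilon g}$, $Z=p+iq$ and $z=\bar z-\delta\cos\varphi$, where $\bar z\mp\delta=z_{1,2}$. By (5), $\epsilon\mu_\pi^e$ and $\epsilon\mu_\pi^o$ are the minima of
$$\frac{\int_0^\pi\big(\alpha|Z'|^2+\operatorname{Im}(\bar ZZ')+\epsilon\alpha^{-1}m(\operatorname{Re}Z)^2\big)d\varphi}{\int_0^\pi\alpha^{-1}z^{-2}|Z|^2d\varphi}\tag{10}$$
on the spaces $E=\{\operatorname{Im}Z(0)=\operatorname{Re}Z(\pi)=0\}$ and $iE$ respectively.

At $\epsilon=0$, the substitution $Z=e^{-i\varphi/2}\Psi$ turns the numerator into $\int(|\Psi'|^2-\frac14|\Psi|^2)$. The positive function $\Psi=\sqrt z$ satisfies Neumann conditions and
$$-\Psi''-\tfrac14\Psi=-\tfrac14z_1z_2\,z^{-2}\Psi .$$
So the two minima coincide and are simple in their sectors. The minimizers are $Z_0=\sqrt z\,e^{-i\varphi/2}$ and $iZ_0$.

By this and Lemma 2, both minima are analytic in $\epsilon\in[0,1/\Lambda_0)$; see [13, Ch. VII]. All terms of (10) except the one containing $m$ are invariant under $Z\mapsto iZ$. So the derivative at $\epsilon=0$ of the difference of the two minima is a positive multiple of
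$$\mathcal I(\bar z,\delta)=\int_0^\pi z\,m(z)\cos\varphi\,d\varphi .$$
If $\mathcal I\ne0$, Corollary 3 shows that the stable waves with this range form a discrete set of values of $j$. This part of the argument needs only $f\in C^1$.

Now let $f$ be analytic. Then $\mathcal I$ is analytic on $0<\delta<\bar z$, and $\mathcal I=-\frac\pi2\delta\,(zm)'(\bar z)+O(\delta^3)$. If $zm=2\rho^2f'$ is nonconstant, then $\mathcal I\neq0$ almost everywhere, and Fubini's theorem concludes the proof. If $\rho^2f'$ is a nonzero constant, Theorem A applies to every wave. ∎

## 6. Proof of Theorem D

With this choice of $\kappa$ and $W$, equation (Q) becomes
$$iu_t=-\tfrac12\,\bar u\,(\Delta+1)(u^2).$$
In one dimension this is, up to scaling, the compacton equation studied in [14]. The function $\phi^2=Ae^{ix}+Be^{-ix}$ is annihilated by $\Delta+1$. Its modulus is periodic, nonconstant and at least $A-B$. So $\phi$ is a zero-free wave, and the linearized equation is
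$$iv_t=-\bar\phi\,(\Delta+1)(\phi v).$$
The operator on the right is complex-linear and self-adjoint on $L^2(\mathbb R^d)$, with domain $H^2$. Its flow is therefore unitary. ∎

Only the values of $\kappa$ near $[A-B,A+B]$ matter. So $\kappa$ can be modified to be bounded away from zero, as required in [1]. By [1, §5], failure of weak hyperbolicity of the modulation system implies instability. That system is therefore weakly hyperbolic at these waves, which answers the second question of [1].

## 7. Proof of Theorem E

Write $\phi=e^{i\Phi x/X}\psi$ with $\psi$ periodic, and $u=e^{-i\omega t+i\Phi x/X}(\psi+v)$. Regard $v$ as $\mathbb R^2$-valued. Then
$$v_t=\mathcal Lv+N(x,v),\qquad\mathcal L=JA,$$
with $A$ self-adjoint. By analyticity, $N=\sum_{|\alpha|\ge2}N_\alpha(x)v^\alpha$ with periodic coefficients satisfying $\|N_\alpha\|_{C^1}\le C^{|\alpha|}$.

Write $\mathbf x=(x,y)$. For $\zeta=(\zeta_1,\eta)\in\mathbb R^d$, let $\mathcal L_\zeta=JA_\zeta$ be the induced operator on functions $e^{i\zeta\cdot\mathbf x}g(x)$ with $g$ periodic. Using $L^2(0,X)$ norms, set
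$$\|g\|_\zeta^2=\|(\partial_x+i\zeta_1)g\|^2+(1+|\eta|^2)\|g\|^2 .$$
Let $\gamma_*\in(0,\infty)$ be the supremum of the real parts of the eigenvalues of all the $\mathcal L_\zeta$.

**Linear bound.** Let $\operatorname{Re}\lambda\ge\gamma>\gamma_*$ and $(\lambda-\mathcal L_\zeta)g=h$. Pairing with $A_\zeta g$ and taking real parts, and then pairing with $g$, gives
$$\|g\|_\zeta\le C(\|g\|+\|h\|_\zeta),\qquad(|\lambda|+|\eta|^2)\|g\|^2\le C\|g\|_\zeta^2+\|h\|\|g\| .$$
So $\|g\|_\zeta\le C\|h\|_\zeta$ when $|\lambda|+|\eta|$ is large. Compactness gives the same bound for the remaining parameters, since $\zeta_1$ matters only modulo $2\pi/X$.

By the Gearhart–Prüss theorem [15], a uniform resolvent bound on $\operatorname{Re}\lambda\ge\gamma$ in a Hilbert space implies the corresponding semigroup bound. Applying it on $H^1(\mathbb R^d)$ gives $\|e^{t\mathcal L_\zeta}\|\le Ce^{\gamma t}$ for $t\ge0$ in the norms $\|\cdot\|_\zeta$, uniformly for almost every $\zeta$.

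Let $\mathcal Y$ be the $L^1$-Bloch space of functions $v=\int e^{i\zeta\cdot\mathbf x}g_\zeta(x)\,d\zeta$, normed by the infimum of $\int\|g_\zeta\|_\zeta\,d\zeta$ over all representations. We have $\|g\|_\infty\le C\|g\|_\zeta$ and $\|gg'\|_{\zeta+\zeta'}\le C\|g\|_\zeta\|g'\|_{\zeta'}$ for periodic $g,g'$. So $\mathcal Y$ is a Banach algebra embedded in $L^\infty$. Consequently,
$$\|e^{t\mathcal L}\|_{\mathcal Y\to\mathcal Y}\le Ce^{\gamma t},\qquad\|N(v)\|_{\mathcal Y}\le C\|v\|_{\mathcal Y}^2\quad\text{for small }v .$$
By the usual fixed-point argument, solutions exist and keep their Sobolev regularity as long as they are small in $\mathcal Y$.

**The wave packet.** By continuity of eigenvalues, there is an eigenfunction $w=e^{i\zeta\cdot\mathbf x}g(x)$ with $\eta\neq0$ whose eigenvalue $\lambda_0$ has real part $\gamma_0>\gamma_*/(1+1/d)$. Fix $\gamma$ with $\gamma_*<\gamma<(1+1/d)\gamma_0$. Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$. For small $\theta>0$ and large $T$, put
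$$R=e^{\gamma_0T/d},\qquad v_a(t)=\theta\operatorname{Re}\big(e^{\lambda_0(t-T)}\chi(\mathbf x/R)\,w\big),\qquad\mathfrak a(t)=\theta e^{\gamma_0(t-T)} ,$$
where the real part is taken componentwise. Since $\hat\chi$ is a Schwartz function,
$$\|v_a\|_{\mathcal Y}\le C_0\mathfrak a,\qquad\|(\partial_t-\mathcal L)v_a\|_{\mathcal Y}\le C\mathfrak a/R,\qquad\|v_a(0)\|_{H^k}\le C_ke^{-\gamma_0T/2}.$$

Let $v$ be the solution with $v(0)=v_a(0)$. As long as $t\le T$ and $\|v\|_{\mathcal Y}\le2C_0\mathfrak a$, Duhamel's formula and $\gamma_0<\gamma<2\gamma_0$ give
$$\|v-v_a\|_{\mathcal Y}\le C\mathfrak a(t)\big(\theta+R^{-1}e^{(\gamma-\gamma_0)T}\big).$$
The last term in parentheses tends to $0$ as $T\to\infty$. So for small fixed $\theta$ and large $T$ the bootstrap closes on $[0,T]$, and $\|v(T)-v_a(T)\|_\infty\le C\theta^2$.

**Conclusion.** Write $\psi\cdot w=\varrho(x)e^{i\eta\cdot y}$. If $\varrho\equiv0$, the $f'$ term in the Hessian (1) would annihilate $w$. The remaining part of $\mathcal L_\zeta$ is skew-adjoint, which contradicts $\gamma_0>0$.

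Choose $x_0$ with $\varrho(x_0)\ne0$, and choose $y_\pm$ with $\varrho(x_0)e^{i\eta\cdot y_\pm}=\pm|\varrho(x_0)|$. For all large $T$,
$$|u(T,x_0,y_+)|^2-|u(T,x_0,y_-)|^2\ge4\theta|\varrho(x_0)|-C\theta^2 .$$
Fix $\theta$ so that the right side is positive, and call it $\varepsilon_0$. Letting $T\to\infty$ makes the initial perturbation arbitrarily small in every $H^k$. ∎
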